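\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lf}{\mathrm{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Volumes of non-arithmetic Coxeter polytopes and special values of L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the formula, found numerically by Emery, Mila and Tschantz, for the volume of the only non-arithmetic hyperbolic Coxeter simplex of dimension greater than three. The simplex turns out to be scissors congruent to a disjoint union of four arithmetic Coxeter polytopes. We also prove the two formulas predicted by Emery for quasi-arithmetic Coxeter polytopes of dimensions five and seven, and we obtain their analogue in dimension nine.
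\end{abstract}

\section{Introduction}

A Coxeter polytope in the hyperbolic space $\HH^n$ is a convex polytope $P$ of finite volume whose dihedral angles are submultiples of $\pi$. In the upper half-space model $\Rset^{n-1}\times\Rset_{>0}$, its volume is
\begin{equation}
\vol(P)=\int_P\frac{\dd x\dd t}{t^n}.
\end{equation}
The reflections in the facets of $P$ generate a discrete group, and $P$ is called arithmetic or quasi-arithmetic if this group is.

For even $n$, the Gauss--Bonnet theorem gives $\vol(P)$ in terms of the Coxeter diagram, and for $n=3$ one can use the dilogarithm. For odd $n\geq5$, exact evaluations are much scarcer. Among the first were those of Kellerhals \cite{K92} for the 5-simplices with linear diagrams, which include
\begin{equation}\label{eq:kel}
\vol[3,3,3,4,3]=\frac{7}{46080}\zeta(3),\qquad \vol[3,3,4,3,3]=\frac{7}{9216}\zeta(3).
\end{equation}
Arithmetic polytopes can also be treated by means of Siegel's theory of quadratic forms \cite{Si}, as in the work of Ratcliffe and Tschantz \cite{RT}.

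In 1999, Johnson, Kellerhals, Ratcliffe and Tschantz \cite{JKRT} studied all the hyperbolic Coxeter simplices. For $n\geq4$ they expressed each volume as an explicit multiple of a power of $\pi$ or of an L-value, with one exception. This is the simplex $\Delta\subset\HH^5$ whose diagram is a hexagon with labels $3,3,3,3,3,4$. For $\Delta$ their paper contains a formula, due to Kellerhals, which permits numerical computation, but no evaluation in L-values. Vinberg \cite{V} had shown that $\Delta$ is not arithmetic. By work of Fisher, Lafont, Miller and Stover \cite{FLMS} and of Mila \cite{M}, it is not even commensurable with a manifold glued from arithmetic pieces along totally geodesic hypersurfaces.

Emery \cite{E} proved that the covolume of a quasi-arithmetic group is a rational multiple of an arithmetic covolume. Emery and Mila \cite{EM} extended this result and deduced that $\vol(\Delta)$ lies in $\Qset\,\zeta(3)+\Qset\sqrt2\,\Lf(\chi_8,3)$. Here $\chi_f$ denotes the quadratic character of discriminant $f$. These theorems are homological and do not determine the rational numbers. With the help of numerical computations by Tschantz, the two papers propose values for them in three cases: the simplex $\Delta$ (checked to 160 digits), and two non-arithmetic polytopes $P_5\subset\HH^5$ and $P_7\subset\HH^7$ discovered by Roberts \cite{R}. Both papers point out that their methods do not yield a proof of the equalities.

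We prove all three. The polytopes $P_5$ and $P_7$ belong to a series with a third member $P_9\subset\HH^9$, and we find its volume too. The diagrams are described in Section \ref{sec:roberts}.

\begin{thm}\label{thm:main}
The following equalities hold. The right column indicates where they were predicted.

\medskip
\renewcommand{\arraystretch}{2.2}
{\rm
\begin{tabular}{ll}
$\displaystyle\vol(\Delta)=\frac{73}{23040}\zeta(3)+\frac{\sqrt2}{360}\Lf(\chi_8,3)$ & Emery and Mila \cite[Section 1]{EM}\\
$\displaystyle\vol(P_5)=\frac{13^{5/2}}{23040}\Lf(\chi_{13},3)$ & Emery \cite[Section 2]{E}\\
$\displaystyle\vol(P_7)=\frac{11^{7/2}}{23224320}\Lf(\chi_{-11},4)$ & Emery \cite[Section 2]{E}\\
$\displaystyle\vol(P_9)=\frac{121}{137625600}\zeta(5)$ & \\
\end{tabular}}
\renewcommand{\arraystretch}{1}
\end{thm}

The first line completes the evaluation of the volumes of hyperbolic Coxeter simplices of dimension at least four. We know of no earlier prediction for the last line.

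The method is to place an ideal vertex at infinity, so that the volume becomes the integral of a piecewise radial function over a Euclidean polytope. Such an integral is unchanged when we cut the domain and rotate the pieces about their centers. In each of our cases, copies of the pieces can be assembled into Voronoi cells of even lattices, or into the simplices of Eq.~(\ref{eq:kel}). The integral over these Voronoi cells is an arithmetic covolume. For $\Delta$, this gives a geometric statement that explains the shape of the formula.

\begin{thm}\label{thm:cut}
The simplex $\Delta$ can be cut into sixteen simplices which, after being moved by isometries, form four arithmetic Coxeter polytopes. The volumes of these polytopes are
\[\frac{7}{46080}\zeta(3),\qquad\frac{7}{9216}\zeta(3),\qquad\frac{13}{5760}\zeta(3),\qquad\frac{\sqrt2}{360}\Lf(\chi_8,3).\]
\end{thm}

\section{A construction for dissections}

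We begin with the geometric tools. Cutting a polytope into orthoschemes is a classical device that goes back to Schl\"afli. See \cite{D} for dissections of this kind, and \cite{K92,JKRT,K12} for their use in $\HH^5$.

From now on $d=n-1$. We write $(x,y)$ for the scalar product in $\Rset^d$, and points of $\HH^n$ have coordinates $x\in\Rset^d$ and $t>0$.

\begin{defn}
Let $X\subset\Rset^d$ be a convex polytope contained in the ball $|x|^2\leq2$. The pyramid $\widehat X\subset\HH^n$ is the set given by $x\in X$ and $|x|^2+t^2\geq2$. We put
\begin{equation}\label{eq:v}
v(X):=\vol(\widehat X)=\frac1d\int_X\frac{\dd x}{(2-|x|^2)^{d/2}}.
\end{equation}
\end{defn}

The pyramid is the convex hull of finitely many points of $\HH^n\cup\partial\HH^n$, so $v(X)$ is finite. Suppose that $0\in X$, and that the hyperplane of a facet of $X$ lies at distance $\sqrt2\cos\theta$ from the origin. Then the vertical wall over this facet meets the hemisphere at the dihedral angle $\theta$. In particular, the distances $0$ and $1/\sqrt2$ give the angles $\pi/2$ and $\pi/3$. A vertical hyperplane at Euclidean distance $\sqrt2\cosh\ell$ from the origin is at hyperbolic distance $\ell$ from the hemisphere.

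We write $X\sim Y_1+\dots+Y_r$ if $X$ can be cut into finitely many polytopes which, after being moved by \emph{linear} isometries, form dissections of $Y_1,\dots,Y_r$. Linear isometries extend to isometries of $\HH^n$ preserving the hemisphere. So in this case $\widehat X$ is scissors congruent to the disjoint union of the $\widehat Y_i$, and $v(X)=\sum v(Y_i)$.

\begin{defn}
For positive numbers $e_1,\dots,e_j$, let
\[T(e_1,\dots,e_j):=\{(\sqrt{e_1}\,u_1,\dots,\sqrt{e_j}\,u_j)\;|\;1\geq u_1\geq\dots\geq u_j\geq0\}.\]
\end{defn}

This orthoscheme is the convex hull of a path that starts at the origin and has mutually orthogonal steps of squared lengths $e_1,\dots,e_j$. Cutting a product of two orthoschemes according to the order of all the coordinates $u_i$, we get
\begin{equation}\label{eq:shuffle}
T(\beta_1,\dots,\beta_i)\times T(\gamma_1,\dots,\gamma_j)\sim\sum T(e_1,\dots,e_{i+j}),
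\end{equation}
where the sum runs over the $\binom{i+j}{i}$ shuffles of the two sequences.

\begin{prop}\label{prop:flag}
Let $X\subset\Rset^d$ be a simplex that contains the origin and has no obtuse dihedral angle. For a face $F$, let $p_F$ be the orthogonal projection of the origin on the affine span of $F$. Then
\[X\sim\sum T(e_1,\dots,e_d),\qquad e_j=|p_{F_j}|^2-|p_{F_{j-1}}|^2,\]
where the sum runs over the complete flags of faces $X=F_0\supset F_1\supset\dots\supset F_d$ for which no $e_j$ vanishes.
\end{prop}

\begin{pf}
Let $\nu_i$ be the outer unit normals of $X$, so that $(\nu_i,\nu_j)\leq0$ for $i\neq j$. Moving a point $x\in X$ in the direction $\nu_i$ does not increase $(x,\nu_j)$ for $j\neq i$. Hence the projection of $x$ on the hyperplane of the $i$th facet belongs to that facet. The outer normals of the facet are the vectors $\nu_j-(\nu_j,\nu_i)\nu_i$, and their mutual products $(\nu_j,\nu_l)-(\nu_j,\nu_i)(\nu_l,\nu_i)$ are again nonpositive. By induction, $p_F\in F$ for every face $F$.

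It follows that $F$ is dissected into the cones with apex $p_F$ over those of its facets that do not contain $p_F$. Applying this to $X$, then to its facets, and so on, we dissect $X$ into the simplices with vertices $0=p_{F_0},p_{F_1},\dots,p_{F_d}$, for the flags in which consecutive points are distinct. The vector $p_{F_j}-p_{F_{j-1}}$ is orthogonal to $F_j$, hence to all the later steps. Its squared length is $e_j$ by Pythagoras's theorem.
\end{pf}

\section{The relation with L-values}

Here we evaluate $v$ on certain Voronoi cells. The result is a form of Siegel's volume formula \cite{Si}. Since the exact constant matters, we give a proof. The reduction by reflections is modeled on Conway's treatment of the Leech lattice \cite{C} (see also \cite{N} for even lattices of small covering radius), and the use of an Eisenstein series to compute a covolume goes back to Langlands \cite{L}.

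Let $\Lambda\subset\Rset^d$ be an even lattice of rank $d=2k\geq4$ and determinant $D$. Let $\Lambda^*$ be the dual lattice, $V(\Lambda)$ the Voronoi cell of the origin, and $q(\xi)=|\xi|^2/2$. Let $\chi$ be the primitive character attached to $\Qset\big(\sqrt{(-1)^kD}\big)$; it is trivial if this field is $\Qset$.

For a prime $p$, the radical of the scalar product on $\Lambda/p\Lambda$ is $(\Lambda\cap p\Lambda^*)/p\Lambda$. Let $a_p$ be the number of zeros of $q$ modulo $p$ outside the radical, and $b_p$ the number of zeros in the radical, including $0$. Put
\begin{equation}\label{eq:delta}
\delta_p=\left(1-\frac1p\right)\left(1+\frac{b_p}{p^d}\right)+\frac{a_p}{p^d},\qquad
\delta_p^0=\frac{(1-p^{-2k})(1-\chi(p)p^{-k-1})}{1-\chi(p)p^{-k}}.
\end{equation}

\begin{prop}\label{prop:vor}
Suppose that every point of $\Rset^d\setminus\Lambda^*$ is at distance less than $\sqrt2$ from $\Lambda$. Then
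\begin{equation}\label{eq:vor}
v(V(\Lambda))=\frac{(2k-1)!\,\zeta(2k)}{(4\pi)^k(k-1)!}\cdot D\cdot\frac{\Lf(\chi,k+1)}{\Lf(\chi,k)}\prod_{p\mid D}\frac{\delta_p^0}{\delta_p}.
\end{equation}
\end{prop}

The first factor on the right is $\pi^2/240$, $\pi^3/1008$ and $\pi^4/2880$ for $k=2$, $3$ and $4$, respectively.

We will use the following standard fact (see \cite[Section 2]{KY}, or \cite{Sa} for $d=2$). Let $G$ be a discrete group of isometries of $\HH^{d+1}$ with finite covolume and a cusp at $\infty$. The series $E(z,s)=\sum_{g\in G_\infty\backslash G}t(gz)^s$ converges for $s>d$, and
\begin{equation}\label{eq:res}
\lim_{s\rightarrow d^+}(s-d)E(z,s)=\frac{\vol(G_\infty\backslash\Rset^d)}{\vol(G\backslash\HH^{d+1})}
\end{equation}
locally uniformly in $z$. Torsion and orientation-reversing elements cause no difficulty: one passes to a subgroup of finite index and sums over its cusps lying above $\infty$.

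\medskip
\begin{pf}
By continuity, every point is at distance at most $\sqrt2$ from $\Lambda$. Thus $v(V(\Lambda))$ is defined.

\medskip
\noindent{\it The group.} Consider the lattice $M=\Lambda\oplus\Zset^2$ with the Lorentzian form
\[\langle(\xi,c,e),(\xi',c',e')\rangle=(\xi,\xi')-ce'-c'e.\]
We identify the point of $\HH^{d+1}$ with coordinates $x,t$ and the vector
\[z=\frac1t\left(x,\,1,\,\frac{|x|^2+t^2}{2}\right),\qquad\langle z,z\rangle=-1.\]
Let $G$ be the group of automorphisms of $M$ preserving this sheet of the hyperboloid. It acts discretely and faithfully. The point $\infty$ corresponds to $\rho=(0,0,1)$, and $t=-1/\langle z,\rho\rangle$.

The vectors of norm $2$ in $M$ with $c=1$ are the $r_\lambda=(\lambda,1,q(\lambda)-1)$ for $\lambda\in\Lambda$. The reflections in these vectors belong to $G$. Since
\begin{equation}\label{eq:zr}
\langle z,r_\lambda\rangle=\frac{2-|x-\lambda|^2-t^2}{2t},
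\end{equation}
they are the inversions in the hemispheres of radius $\sqrt2$ centered at the points of $\Lambda$.

The stabilizer $G_\infty$ fixes $\rho$ and permutes the $r_\lambda$, so it acts on $\Rset^d$ by isometries that preserve $\Lambda$. It contains the finite group $\mathrm{O}(\Lambda)$ and the translations
\[(\xi,c,e)\mapsto(\xi+c\lambda,\;c,\;e+(\xi,\lambda)+cq(\lambda)),\qquad\lambda\in\Lambda.\]
Therefore $G_\infty=\Lambda\rtimes\mathrm{O}(\Lambda)$.

\medskip
\noindent{\it The orbit of $\rho$.} Let $\mathcal{W}$ be the set of isotropic vectors $w\in M$ that lie in the same half of the cone as $\rho$ and satisfy $\langle w,M\rangle=\Zset$. This set is stable under $G$. We claim that $\mathcal{W}=G\rho$.

Let $w=(\xi,c,e)\in\mathcal{W}$ be different from $\rho$. Then $c>0$ and $e=q(\xi)/c$. Put $y=\xi/c$, and suppose that $y$ is at distance $\sqrt2$ from $\Lambda$. After a translation we have $|y|^2=2$, so $e=c$. By hypothesis $y\in\Lambda^*$, and then $\langle w,M\rangle\subset c\Zset$. This forces $c=1$ and $y\in\Lambda$, a contradiction.

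Hence there is $\lambda\in\Lambda$ with $|y-\lambda|^2<2$, and
\[\langle w,r_\lambda\rangle=\frac c2\left(2-|y-\lambda|^2\right)>0.\]
The reflected vector $w'=w-\langle w,r_\lambda\rangle r_\lambda\in\mathcal{W}$ has second coordinate $c\,|y-\lambda|^2/2<c$. After finitely many steps we arrive at $\rho$. This proves the claim. It also shows that, for $w\in\mathcal{W}\setminus\{\rho\}$,
\begin{equation}\label{eq:pos}
w-\rho\ \text{ is a nonempty sum of positive multiples of vectors } r_\lambda.
\end{equation}

\medskip
\noindent{\it A fundamental domain.} Let $\Omega$ be the region where $|x-\lambda|^2+t^2\geq2$ for all $\lambda\in\Lambda$. We have $t(gz)=-1/\langle z,g^{-1}\rho\rangle$. For fixed $z$, only finitely many isotropic $w\in M$ have $|\langle z,w\rangle|$ below a given bound. So every orbit contains a point with maximal $t$. Such a point lies in $\Omega$, since an inversion increases $t$ inside its hemisphere.

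If $z$ is in the interior of $\Omega$ and $g\notin G_\infty$, then (\ref{eq:zr}) and (\ref{eq:pos}) give $t(gz)<t(z)$. By symmetry, $gz$ cannot also be in the interior of $\Omega$. Thus the part of $\Omega$ above a fundamental domain for $G_\infty$ is a fundamental domain for $G$. The part of $\Omega$ above $V(\Lambda)$ is the pyramid over $V(\Lambda)$, and so
\begin{equation}\label{eq:covol}
\vol(G\backslash\HH^{d+1})=\frac{v(V(\Lambda))}{|\mathrm{O}(\Lambda)|},\qquad
\vol(G_\infty\backslash\Rset^d)=\frac{\sqrt D}{|\mathrm{O}(\Lambda)|}.
\end{equation}

\medskip
\noindent{\it The constant term.} Since $\mathcal{W}=G\rho$,
\[E(z,s)=\sum_{w\in\mathcal{W}}|\langle z,w\rangle|^{-s}
=t^s+\sum_{(\xi,c,e)\in\mathcal{W},\;c>0}\left(\frac{2t}{c\,(|x-\xi/c|^2+t^2)}\right)^s.\]
Let $N(c)$ be the number of classes $\xi\in\Lambda/c\Lambda$ such that $(\xi,c,q(\xi)/c)\in\mathcal{W}$, and put $Z(s)=\sum_{c\geq1}N(c)c^{-s}$. By unfolding, the mean value of $E(z,s)$ over $x\in\Rset^d/\Lambda$ is
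\[t^s+\frac{Z(s)}{\sqrt D}\int_{\Rset^d}\left(\frac{2t}{|x|^2+t^2}\right)^s\dd x
=t^s+\frac{2^s\pi^k\,\Gamma(s-k)}{\sqrt D\,\Gamma(s)}Z(s)\,t^{d-s}.\]
Then Eqs.~(\ref{eq:res}) and (\ref{eq:covol}) yield
\begin{equation}\label{eq:vZ}
\frac{D}{v(V(\Lambda))}=\frac{(4\pi)^k(k-1)!}{(2k-1)!}\lim_{s\rightarrow d^+}(s-d)Z(s).
\end{equation}

\medskip
\noindent{\it The local factors.} A class $\xi$ is counted by $N(c)$ if and only if, for each prime power $p^j$ exactly dividing $c$, one of the following holds:
\begin{itemize}
\item[(i)] $\xi\notin p\Lambda^*$ and $p^j$ divides $q(\xi)$;
\item[(ii)] $\xi\in p\Lambda^*$ and $p^j$ exactly divides $q(\xi)$.
\end{itemize}
For $j\geq1$ we have
\begin{equation}\label{eq:hensel}
q(\xi+p^j\lambda)\equiv q(\xi)+p^j(\xi,\lambda)\pmod{p^{j+1}},
\end{equation}
so both conditions depend only on $\xi$ modulo $p^j\Lambda$. Hence $N$ is multiplicative, and $Z(s)=\prod_pZ_p(s)$.

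By (\ref{eq:hensel}), each class of type (i) modulo $p^j$ has $p^{d-1}$ lifts of type (i) modulo $p^{j+1}$. So there are $a_pp^{(j-1)(d-1)}$ such classes modulo $p^j$. The number of classes of type (ii) is $p^{jd}\mu_j$, where $\mu_j$ is the measure of the set defined by (ii) in $\Lambda\otimes\Zset_p$, for the Haar measure of total mass one. The zero set of $q$ has measure zero, and therefore $\sum_{j\geq1}\mu_j=b_pp^{-d}$. For $s\geq d$ we obtain
\begin{equation}\label{eq:Zp}
(1-p^{d-1-s})Z_p(s)=(1-p^{d-1-s})\Big(1+\sum_{j\geq1}\mu_jp^{j(d-s)}\Big)+a_pp^{-s}.
\end{equation}
This function is continuous on $[d,\infty)$, and its value at $s=d$ is $\delta_p$.

If $p\nmid D$, the usual count of zeros of a nondegenerate quadratic form over a finite field, which is also valid for $p=2$, gives
\[b_p=1,\qquad a_p+b_p=p^{2k-1}+\chi(p)(p^k-p^{k-1}).\]
Then $\delta_p=(1+\chi(p)p^{-k})(1-\chi(p)p^{-k-1})=\delta_p^0$. Moreover, (\ref{eq:Zp}) is $1+O(p^{-k})$ uniformly for $s\geq d$. As $k\geq2$, the Euler product of $Z(s)/\zeta(s-d+1)$ converges uniformly, and
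\[\lim_{s\rightarrow d^+}(s-d)Z(s)=\prod_p\delta_p=\frac{\Lf(\chi,k)}{\zeta(2k)\Lf(\chi,k+1)}\prod_{p\mid D}\frac{\delta_p}{\delta_p^0}.\]
Substituting this in Eq.~(\ref{eq:vZ}) finishes the proof.
\end{pf}

One local computation will occur several times. Suppose that $p$ is odd and that the radical has dimension one. Then $q$ vanishes on the radical, and it induces a nondegenerate form in an odd number $d-1$ of variables, which has $p^{d-2}$ zeros. Thus $b_p=p$, $a_p=p^{d-1}-p$, and
\begin{equation}\label{eq:ram}
\delta_p=1-p^{-d}.
\end{equation}

\section{Examples}

The values $\Lf(\chi,k)$ in the denominator of (\ref{eq:vor}) are given by generalized Bernoulli numbers. For a real primitive character of conductor $f$, one has $\Lf(\chi,2)=\pi^2f^{-3/2}B_{2,\chi}$ if $\chi$ is even, and $\Lf(\chi,3)=\frac23\pi^3f^{-5/2}B_{3,\chi}$ if $\chi$ is odd. From $B_{2,\chi_8}=2$, $B_{2,\chi_{13}}=4$ and $B_{3,\chi_{-11}}=18$ we get
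\begin{equation}\label{eq:crit}
\Lf(\chi_8,2)=\frac{\pi^2}{8\sqrt2},\qquad\Lf(\chi_{13},2)=\frac{4\pi^2}{13^{3/2}},\qquad\Lf(\chi_{-11},3)=\frac{12\pi^3}{11^{5/2}}.
\end{equation}

We also recall some Voronoi cells of root lattices \cite[Chapter 21]{CS}. The cell $V(\sA_1)$ is the interval $|x|\leq1/\sqrt2$, and $V(\sA_2)$ is the regular hexagon of inradius $1/\sqrt2$. For $m\geq3$, the lattice $\sD_m$ of vectors in $\Zset^m$ with even coordinate sum has
\begin{equation}\label{eq:VD}
V(\sD_m)=\{x\in\Rset^m\;|\;|x_i|+|x_j|\leq1\text{ for all }i\neq j\}.
\end{equation}

\subsection{Three root lattices}

The lattices $\sD_4$, $\sA_2\oplus\sA_2$ and $\sA_1\oplus\sD_3$ have squared covering radii $1$, $\frac43$ and $\frac32$. Proposition \ref{prop:vor} applies to each of them with $k=2$.

The first one serves as a check on the constant. For $\sD_4$ we have $D=4$, $a_2=0$ and $b_2=4$. Then $\delta_2=\frac58$, $\delta_2^0=\frac{35}{32}$, and $v(V(\sD_4))=\frac7{40}\zeta(3)$. The pyramid over this 24-cell consists of $1152$ copies of $[3,3,3,4,3]$, so we recover the first formula in (\ref{eq:kel}).

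For $\sA_2\oplus\sA_2$ we have $D=9$, and $\chi$ is trivial. Since $u^2-uv+v^2\equiv(u+v)^2$ modulo $3$, the form $q$ reduces to a sum of two squares of independent linear forms. Its zeros are exactly the elements of the radical. Hence $a_3=0$, $b_3=9$, $\delta_3=\frac{20}{27}$ and $\delta_3^0=\frac{260}{243}$. We obtain
\begin{equation}\label{eq:A2}
v(V(\sA_2\oplus\sA_2))=\frac{\pi^2}{240}\cdot9\cdot\frac{\zeta(3)}{\zeta(2)}\cdot\frac{13}{9}=\frac{13}{40}\zeta(3).
\end{equation}

For $\sA_1\oplus\sD_3$ we have $D=8$ and $\chi=\chi_8$. Modulo $2$ the scalar product is alternating, nonzero and degenerate, so the radical has dimension two. It contains the root of $\sA_1$, and adding this root to a vector changes the parity of $q$. So $q$ vanishes on half of the radical and on half of the whole space. Hence $b_2=2$, $a_2=6$ and $\delta_2=\frac{15}{16}=\delta_2^0$. We obtain
\begin{equation}\label{eq:A3}
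v(V(\sA_1\oplus\sD_3))=\frac{\pi^2}{240}\cdot8\cdot\frac{\Lf(\chi_8,3)}{\Lf(\chi_8,2)}=\frac{4\sqrt2}{15}\Lf(\chi_8,3).
\end{equation}

\subsection{The non-arithmetic simplex}

Number the facets of $\Delta$ cyclically by $0,1,\dots,5$, with the angle $\pi/4$ between the facets $3$ and $4$. The nodes $1,\dots,5$ form the affine diagram $\widetilde{\mathsf{F}}_4$. Choose $\alpha_1,\dots,\alpha_5\in\Rset^4$ with Gram matrix
\[C=\begin{pmatrix}
2&-1&0&0&0\\
-1&2&-1&0&0\\
0&-1&2&-\sqrt2&0\\
0&0&-\sqrt2&2&-1\\
0&0&0&-1&2
\end{pmatrix},\]
and consider the Euclidean simplex
\[X=\{x\in\Rset^4\;|\;(x,\alpha_i)\leq\kappa_i\text{ for all }i\},\qquad\kappa=(1,0,0,0,1).\]

The faces of $X$ correspond to the proper subsets $S\subset\{1,\dots,5\}$, by imposing equality for $i\in S$. In terms of the corresponding submatrix of $C$ and subvector of $\kappa$, the projection $p_S$ of the origin satisfies
\[|p_S|^2=\kappa_S\,C_S^{-1}\kappa_S^{\mathrm T}.\]
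The matrix $C_S$ has one diagonal block for each maximal interval in $S$. Only the intervals $\{1,\dots,i\}$ and $\{6-j,\dots,5\}$ contribute. They may be empty, and they are disjoint because $S$ is proper. Thus $|p_S|^2=R_i+R'_j$, where $R_0=R_0'=0$ and
\[R_i=\frac{\det C_{\{2,\dots,i\}}}{\det C_{\{1,\dots,i\}}},\qquad R'_j=\frac{\det C_{\{6-j,\dots,4\}}}{\det C_{\{6-j,\dots,5\}}}.\]
We list these numbers with their differences $\beta_i=R_i-R_{i-1}$ and $\gamma_i=R'_i-R'_{i-1}$.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
R_i&\frac12&\frac23&\frac34&1\\
\beta_i&\frac12&\frac16&\frac1{12}&\frac14
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
R'_i&\frac12&\frac23&1&2\\
\gamma_i&\frac12&\frac16&\frac13&1
\end{array}\]

The vertices of $X$ have squared norms $R_i+R'_{4-i}\leq2$, so $\widehat X$ is defined. Its hemisphere meets the walls $1$ and $5$ at the angle $\pi/3$ and is orthogonal to the other walls. Therefore $\widehat X=\Delta$.

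Now we apply Proposition \ref{prop:flag}. A flag is obtained by adding four indices to $S=\emptyset$, one at a time. The number $|p_S|^2$ increases at every step exactly when each new index extends the initial interval or the final interval. There are $2^4=16$ such flags. Those that extend the initial interval $i$ times give all the shuffles of $(\beta_1,\dots,\beta_i)$ with $(\gamma_1,\dots,\gamma_{4-i})$. By Eq.~(\ref{eq:shuffle}),
\begin{equation}\label{eq:five}
X\sim\sum_{i=0}^4T(\beta_1,\dots,\beta_i)\times T(\gamma_1,\dots,\gamma_{4-i}).
\end{equation}
Let us identify the terms.

For $i=4$ and $i=0$ we get
\[Y_1=T\left(\tfrac12,\tfrac16,\tfrac1{12},\tfrac14\right),\qquad Y_2=T\left(\tfrac12,\tfrac16,\tfrac13,1\right).\]
If we repeat the computation above with $\kappa=(1,0,0,0,0)$ or with $\kappa=(0,0,0,0,1)$, a single flag survives, and it gives $Y_1$ or $Y_2$, respectively. Hence $\widehat Y_1=[3,3,3,4,3]$ and $\widehat Y_2=[3,3,4,3,3]$. Their volumes are given by Eq.~(\ref{eq:kel}).

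For $i=2$ we get
\[Y_3=T\left(\tfrac12,\tfrac16\right)\times T\left(\tfrac12,\tfrac16\right).\]
Each factor is a triangle with angles $\frac\pi6,\frac\pi2,\frac\pi3$, and it is a fundamental domain for the twelve symmetries of the hexagon $V(\sA_2)$. So $\widehat Y_3$ is the Coxeter pyramid $[6,3,3,3,3,6]$, and by Eq.~(\ref{eq:A2}),
\[v(Y_3)=\frac{v(V(\sA_2\oplus\sA_2))}{144}=\frac{13}{5760}\zeta(3).\]

The terms $i=3$ and $i=1$ have to be taken together. They are the products of the same interval $T(\frac12)$ with $T(\frac12,\frac16,\frac1{12})$ and with $T(\frac12,\frac16,\frac13)$. Consider the tetrahedron
\[U=\{x\in\Rset^3\;|\;x_1\geq x_2\geq x_3\geq0,\;x_1+x_2\leq1\}.\]
By (\ref{eq:VD}), it is a fundamental domain for the $48$ signed permutations acting on $V(\sD_3)$. Its vertices are $0$, $(\frac12,\frac12,0)$, $(\frac12,\frac12,\frac12)$ and $(1,0,0)$. The point $(\frac23,\frac13,\frac13)$ lies on the edge joining the last two, and it divides $U$ into the convex hulls of the two paths
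\[0\rightarrow\left(\tfrac12,\tfrac12,0\right)\rightarrow\left(\tfrac23,\tfrac13,\tfrac13\right)\rightarrow\left(\tfrac12,\tfrac12,\tfrac12\right),\]
\[0\rightarrow\left(\tfrac12,\tfrac12,0\right)\rightarrow\left(\tfrac23,\tfrac13,\tfrac13\right)\rightarrow(1,0,0).\]
In each path the steps are mutually orthogonal, with squared lengths $\frac12,\frac16,\frac1{12}$ and $\frac12,\frac16,\frac13$, respectively. So our two terms combine to form
\[Y_4=T\left(\tfrac12\right)\times U.\]
The polytope $\widehat Y_4$ is a Coxeter pyramid. Its diagram consists of $\widetilde{\sA}_1$, of $\widetilde{\mathsf{B}}_3$, and of a node for the hemisphere, which is joined by a simple edge to one node of each. By Eq.~(\ref{eq:A3}),
\[v(Y_4)=\frac{v(V(\sA_1\oplus\sD_3))}{96}=\frac{\sqrt2}{360}\Lf(\chi_8,3).\]

The four polytopes $\widehat Y_i$ are noncompact, and their diagrams are trees with labels in $\{3,4,6,\infty\}$. They are therefore arithmetic by Vinberg's criterion \cite{V}: a noncompact Coxeter polytope is arithmetic if and only if all the cyclic products of twice its Gram matrix are rational integers. (Coxeter pyramids over products of two simplices, such as $\widehat Y_3$ and $\widehat Y_4$, were classified by Tumarkin \cite{T}.) This proves Theorem \ref{thm:cut}.

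Adding the four volumes, we reach
\begin{equation}
\vol(\Delta)=\frac{7+35+104}{46080}\zeta(3)+\frac{\sqrt2}{360}\Lf(\chi_8,3)=\frac{73}{23040}\zeta(3)+\frac{\sqrt2}{360}\Lf(\chi_8,3).
\end{equation}

\subsection{Roberts's polytopes}\label{sec:roberts}

Let $n\in\{5,7,9\}$ and $m=n-2$. The diagram of $P_n$ is built as follows. Start with the affine diagram $\widetilde{\sD}_m$, which is a square when $m=3$, and mark two nodes $f_0$ and $f_1$. They are adjacent if $m=3$, and otherwise they are leaves belonging to different forks. Then add four new nodes forming the path
\[f_0\;\text{---}\;s_0\;\overset{\ell}{\cdots\cdots}\;u_1\;\overset{\infty}{\text{---}}\;u_0\;\overset{\ell}{\cdots\cdots}\;s_1\;\text{---}\;f_1,\qquad\ell=\frac{\sqrt{32-2m}}{4}.\]
The weight $\ell$ of a dotted edge is the hyperbolic cosine of the distance between the two walls. For $n=5$ and $n=7$ we have $\ell=\sqrt{26}/4$ and $\ell=\sqrt{22}/4$, and these are the two diagrams in \cite[Section 2]{E}. None of the three polytopes is arithmetic, since $4\ell^2=(16-m)/2$ is not an integer.

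We will find $P_n$ inside the region $\Omega$ of a suitable lattice. Put
\[\omega=\left(\tfrac12,\dots,\tfrac12\right)\in\Rset^m,\qquad h=\sqrt{4-\frac m4}.\]
Write the points of $\Rset^d=\Rset^m\times\Rset$ as $(x;\tau)$, and let
\[\Lambda=\{(x;jh)\;|\;j\in\Zset,\;x\in j\omega+\sD_m\}.\]
The vector $(\omega;h)$ has norm $4$ and integral products with $\sD_m$. So $\Lambda$ is even, with determinant $D=4h^2=16-m$.

The Weyl group $W$ of $\sD_m$, of order $2^{m-1}m!$, acts on the first factor and preserves $\Lambda$. A fundamental domain for $\sD_m\rtimes W$ is the alcove
\[A=\{x\in\Rset^m\;|\;x_1\geq\dots\geq x_{m-1}\geq|x_m|,\;x_1+x_2\leq1\}.\]
Hence $A\times[0,h]$ is a fundamental domain for $\Lambda\rtimes W$. The vertices of $A$ are
\[\varepsilon=(1,0,\dots,0),\qquad\omega'=\left(\tfrac12,\dots,\tfrac12,-\tfrac12\right),\qquad
\omega_j=\big(\underbrace{\tfrac12,\dots,\tfrac12}_{j},0,\dots,0\big),\]
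where $j=0$, $j=m$ or $2\leq j\leq m-2$. Checking (\ref{eq:VD}) on these vertices, we see that both $A$ and $A-\omega$ lie in $V(\sD_m)$.

Let $(x;\tau)\in A\times[0,h]$. By the last observation, its distances to the layers $j=0$ and $j=1$ of $\Lambda$ are attained at $0$ and at $(\omega;h)$. Every other layer is at distance at least $h>\sqrt2$. Therefore the part $P$ of $\Omega$ lying above $A\times[0,h]$ is cut out by only two hemispheres: $s_0$, centered at $0$, and $s_1$, centered at $(\omega;h)$.

We compute the diagram of $P$. The walls over the facets of $A$ give $\widetilde{\sD}_m$. Among them, let $f_0$ be the wall $x_1+x_2=1$ and $f_1$ the wall $x_{m-1}+x_m=0$; these nodes are placed as required. Let $u_0$ and $u_1$ be the parallel walls $\tau=0$ and $\tau=h$. The center of $s_i$ lies on every vertical wall except $f_i$, which is at distance $1/\sqrt2$, and $u_{1-i}$, which is at distance $h=\sqrt2\,\ell$. The two hemispheres are orthogonal, because their centers are at distance $2$. So $P$ has the Gram matrix of $P_n$, and the two polytopes are isometric.

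It remains to check the hypothesis of Proposition \ref{prop:vor}. Consider the strictly concave function
\[\varphi(x)=\sqrt{2-|x|^2}+\sqrt{2-|x-\omega|^2}\]
on $A$. Both radicands are positive, as one sees at the vertices using $m\leq7$. If $(x;\tau)$ is at distance at least $\sqrt2$ from both centers, then
\begin{equation}\label{eq:hole}
\tau\geq\sqrt{2-|x|^2},\qquad h-\tau\geq\sqrt{2-|x-\omega|^2},
\end{equation}
and hence $\varphi(x)\leq h$. At $\omega_j$ the radicands are $2-\frac j4$ and $2-\frac{m-j}4$. Their sum is $h^2$, so $\varphi(\omega_j)>h$. At the two remaining vertices,
\begin{equation}\label{eq:phi}
\varphi(\varepsilon)^2=\varphi(\omega')^2=\left(1+\sqrt{2-\frac m4}\right)^2=h^2+\sqrt{8-m}-1.
\end{equation}

By concavity, $\varphi\geq h$ on $A$ in all three cases. So the covering radius of $\Lambda$ is at most $\sqrt2$. As $\Omega$ is invariant under $\Lambda\rtimes W$, it follows that
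\begin{equation}\label{eq:Pn}
\vol(P_n)=\frac{v(V(\Lambda))}{2^{m-1}m!}.
\end{equation}

For $m=3$ and $m=5$ we have $\varphi>h$ on $A$, and the covering radius is less than $\sqrt2$. The determinant is the prime $p=13$ or $p=11$, the radical modulo $p$ has dimension one, and $\chi(p)=0$. Then $\delta_p=\delta_p^0$ by Eq.~(\ref{eq:ram}). Combining (\ref{eq:vor}), (\ref{eq:crit}) and (\ref{eq:Pn}), we obtain the two formulas predicted by Emery:
\begin{equation}
\vol(P_5)=\frac1{24}\cdot\frac{\pi^2}{240}\cdot13\cdot\frac{13^{3/2}}{4\pi^2}\Lf(\chi_{13},3)=\frac{13^{5/2}}{23040}\Lf(\chi_{13},3),
\end{equation}
\begin{equation}
\vol(P_7)=\frac1{1920}\cdot\frac{\pi^3}{1008}\cdot11\cdot\frac{11^{5/2}}{12\pi^3}\Lf(\chi_{-11},4)=\frac{11^{7/2}}{23224320}\Lf(\chi_{-11},4).
\end{equation}

\subsection{An example in dimension nine}

We keep the same notation and take $m=7$, so that $h=\frac32$ and $D=9$. This time the covering radius equals $\sqrt2$. By Eq.~(\ref{eq:phi}) and strict concavity, $\varphi(x)=h$ only for $x=\varepsilon$ and $x=\omega'$. By (\ref{eq:hole}), the only points of $A\times[0,h]$ at distance $\sqrt2$ from $\Lambda$ are
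\[(\varepsilon;1)\qquad\text{and}\qquad\left(\omega';\tfrac12\right).\]
Both have integral products with $\sD_7$. Their products with $(\omega;h)$ are $\frac12+\frac32=2$ and $\frac54+\frac34=2$. So they belong to $\Lambda^*$. Since $\Lambda^*$ is stable under $\Lambda\rtimes W$, Proposition \ref{prop:vor} applies.

The character $\chi$ is trivial. The radical modulo $3$ has dimension one, because the sublattice $\sD_7$ has determinant prime to $3$. By Eq.~(\ref{eq:ram}),
\[\frac{\delta_3^0}{\delta_3}=\frac{1-3^{-5}}{1-3^{-4}}=\frac{121}{120}.\]
Then Eq.~(\ref{eq:Pn}) gives
\begin{equation}
\vol(P_9)=\frac1{322560}\cdot\frac{\pi^4}{2880}\cdot9\cdot\frac{\zeta(5)}{\zeta(4)}\cdot\frac{121}{120}=\frac{121}{137625600}\zeta(5).
\end{equation}
This completes the proof of Theorem \ref{thm:main}.

\end{document}
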